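\documentclass{amsart}
\usepackage{amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\begin{document}
\title[A short proof of the Kato square root estimate]{A short proof of the Kato square root estimate with unbounded leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Escauriaza and Hofmann that $\|\sqrt L\,f\|_2\approx\|\nabla f\|_2$ for $L=-\nabla\cdot((\mathbf A+\mathbf D)\nabla\ )$ in $\R^n$, where $\mathbf A$ is complex, bounded and coercive, and $\mathbf D$ is real, skew-symmetric and in $BMO$. The case $\mathbf D=0$, which is the Kato conjecture, is not assumed. One Caccioppoli inequality replaces the off-diagonal estimates, and one telescoping sum replaces the stopping time, the decomposition into sectors and Carleson's embedding theorem.
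\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge1$ and $0<\lambda\le1$. Let $\mathbf A$ be a measurable function on $\R^n$, with values in the complex $n\times n$ matrices, such that
\begin{equation}\label{E:A}
\Re\big(\mathbf A(x)\xi\cdot\overline\xi\,\big)\ge\lambda|\xi|^2\ \text{ for }\xi\in\C^n,\qquad \|\mathbf A\|_\infty\le\lambda^{-1}.
\end{equation}
Let $\mathbf D$ be a real skew-symmetric matrix of locally integrable functions with
\begin{equation}\label{E:D}
\|\mathbf D\|_{BMO}=\sup_Q\fint_Q|\mathbf D-m_Q(\mathbf D)|\,dx\le\lambda^{-1},
\end{equation}
where $m_Q$ is the mean value over the cube $Q$. The operator
\begin{equation}\label{E:L}
Lu=-\nabla\cdot\big((\mathbf A+\mathbf D)\nabla u\big)
\end{equation}
is m-accretive in $L^2(\R^n)$, and the square root problem asks whether
\begin{equation}\label{E:Kato}
\|\sqrt L\,f\|_{L^2(\R^n)}\le N\|\nabla f\|_{L^2(\R^n)},\qquad N=N(\lambda,n).
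\end{equation}

For $\mathbf D=0$ the question originates with Kato \cite{K2}. Coifman, McIntosh and Meyer \cite{CMcM} answered it for $n=1$. Auscher and Tchamitchian \cite{AT}, building on Semmes \cite{Se}, reduced the problem under kernel bounds to the construction of test functions for a $T(b)$ theorem. Hofmann and McIntosh \cite{HMc} settled $n=2$ with a stopping time argument related to that of Christ \cite{Ch}. Hofmann, Lacey and McIntosh \cite{HLMc} added a decomposition of $\C^n$ into sectors and reached all dimensions under Gaussian bounds. Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT} then removed that hypothesis by means of off-diagonal, or Gaffney, estimates. The later proofs known to us follow the same scheme; see the streamlined first order proof in \cite{AAM}, the lecture notes \cite{EHMT} and the extensions in \cite{AN,BR}.

Escauriaza and Hofmann \cite{EH} adapted this scheme to unbounded $\mathbf D$. In this note we prove their theorem by a shorter route.

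\begin{theorem}\label{T:main}
Assume \eqref{E:A} and \eqref{E:D}, and let $L$ be given by \eqref{E:L}. Then the domain of $\sqrt L$ is $H^1(\R^n)$, and there is $N=N(\lambda,n)$ such that
\[
N^{-1}\|\nabla f\|_{L^2(\R^n)}\le\|\sqrt L\,f\|_{L^2(\R^n)}\le N\|\nabla f\|_{L^2(\R^n)},\qquad f\in H^1(\R^n).
\]
Consequently $\sqrt L$ extends, with the same bounds, to the completion $\dot H^1(\R^n)$ of $C_0^\infty(\R^n)$ in the norm $\|\nabla f\|_{L^2(\R^n)}$.
\end{theorem}

The proof has two main points. First, we leave the resolvent of $L$ at an early stage and work with a local quantity, the normalized distance $\beta_Q(f)$ in $L^2(Q)$ from $f$ to the solutions of $Lh=0$ in $Q$. Caccioppoli's inequality reduces \eqref{E:Kato} to the square summability of these numbers over dyadic cubes. The test functions can then be taken to be solutions with affine boundary values. Their gradients have exactly the prescribed mean, and their $\beta$'s vanish on all subcubes.

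Second, in the $T(b)$ argument we minimize over all test functions with a given mean. The minimum is a quadratic form in the mean, and its matrix obeys an explicit recursion on the dyadic tree. The trace of the inverse matrix is bounded, and its increments dominate the quantities that have to be summed.

As a result, the following parts of the proof in \cite{EH} are not needed: the Gaffney estimates, the extension of the resolvent to bounded and to Lipschitz functions, Cotlar's lemma, the $T(1)$ theorem for square functions, the sectors, the stopping time, the higher integrability of gradients and the Hardy space bound for $f\partial_if$. Apart from basic facts on Sobolev spaces and accretive operators, we quote only the following two classical results. Neither is needed when $\mathbf D=0$.

\begin{proposition}\label{P:BMO}
Let $\mathbf D$ be a real skew-symmetric matrix with entries in $BMO(\R^n)$. For $u,v\in C_0^\infty(\R^n)$,
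\begin{equation}\label{E:CLMS}
\Big|\int_{\R^n}\mathbf D\nabla u\cdot\nabla\overline v\,dx\Big|\le N(n)\|\mathbf D\|_{BMO}\|\nabla u\|_{L^2(\R^n)}\|\nabla v\|_{L^2(\R^n)},
\end{equation}
and for all cubes $Q$ and $1\le q<\infty$,
\begin{equation}\label{E:JN}
\Big(\fint_Q|\mathbf D-m_Q(\mathbf D)|^q\,dx\Big)^{1/q}\le N(n,q)\|\mathbf D\|_{BMO}.
\end{equation}
\end{proposition}

Inequality \eqref{E:CLMS}, on which the definition of $L$ rests, is the div-curl lemma of \cite{CLMS} combined with the duality theorem of \cite{FS}. Inequality \eqref{E:JN} is due to John and Nirenberg \cite{JN}.

Several ideas below are borrowed. The reduction to a square function is that of \cite{AHLMT,EH}. Caccioppoli inequalities for these operators are known; see \cite{SSSZ}. Lemma \ref{L:affine} is a dyadic form of a theorem of Dorronsoro \cite{Do}, and its proof is that of the multiscale Poincar\'e inequality of Armstrong, Kuusi and Mourrat \cite{AKM}. It plays the role of the principal part approximation of \cite{AT}. The statement of Lemma \ref{L:Tb} is a dyadic form of the $T(b)$ criterion of \cite{HLMc,AHLMT}. Its proof ends with the Bellman function for Carleson's embedding theorem \cite{NT}, and summing the increments of a bounded variational quantity over scales is a familiar device in homogenization \cite{AS,AKM}. To our knowledge, the reduction of \eqref{E:Kato} to the numbers $\beta_Q$ and the proof of Lemma \ref{L:Tb} by a matrix recursion are new.

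From now on, $N$ stands for constants determined by $\lambda$ and $n$. We write $\xi\cdot\zeta=\sum_i\xi_i\zeta_i$, and $P[\xi]=P\xi\cdot\overline\xi$ for a Hermitian matrix $P$. The inner product and norm of $L^2(\R^n)$ are $\langle\ ,\ \rangle$ and $\|\ \|_2$. Cubes are open and parallel to the axes. A cube $Q$ has center $x_Q$, side $\delta(Q)$ and concentric dilates $cQ$, and functions in $H_0^1(Q)$ are extended by zero. Bisecting $Q$ repeatedly gives the families $\F_j(Q)$, $j\ge0$, of its dyadic subcubes of side $2^{-j}\delta(Q)$. We put $\F(Q)=\bigcup_{j\ge0}\F_j(Q)$.

\section{Proof of Theorem \ref{T:main}}

For $u,v\in C_0^\infty(\R^n)$ let
\[
\mathcal B(u,v)=\int_{\R^n}(\mathbf A+\mathbf D)\nabla u\cdot\nabla\overline v\,dx.
\]
Integration by parts shows that $\mathcal B$ does not change when a constant skew-symmetric matrix is subtracted from $\mathbf D$. By \eqref{E:A}, \eqref{E:CLMS} and $\Re(\mathbf D\xi\cdot\overline\xi)=0$, the form extends by continuity to $H^1(\R^n)$, where
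\begin{equation}\label{E:form}
|\mathcal B(u,v)|\le N\|\nabla u\|_2\|\nabla v\|_2,\qquad \Re\mathcal B(u,u)\ge\lambda\|\nabla u\|_2^2.
\end{equation}
By definition, $L$ is the operator associated with this form, so $\langle Lu,v\rangle=\mathcal B(u,v)$ for $u\in\mathcal D(L)$ and $v\in H^1(\R^n)$. We use the following general facts from \cite[V.3.11 and VI.2.1]{K1}. The operator $L$ is m-accretive, $\mathcal D(L)$ is dense in $H^1(\R^n)$, and $L^*$ is the operator with coefficients $\mathbf A^*-\mathbf D$. The m-accretive square root $\sqrt L$ is closed, its adjoint is $\sqrt{L^*}$, it has $\mathcal D(L)$ as a core, and
\[
\sqrt L\,f=\frac2\pi\int_0^\infty(1+t^2L)^{-1}Lf\,dt,\qquad f\in\mathcal D(L).
\]

Put
\[
\J_t=(1+t^2L)^{-1},\qquad \T_t=I-\J_t=t^2L\J_t.
\]
Then $\J_t$ is a contraction and $t\partial_t\J_t=-2\T_t\J_t$. For $f\in\mathcal D(L)$ and $k\ge1$, let $I_k=\int_0^\infty\J_t^kLf\,dt$. The integrand has norm at most $\min\{\|Lf\|_2,2t^{-2}\|f\|_2\}$, and integration by parts gives $I_k=2k(I_k-I_{k+1})$. Hence $I_1=2I_2=8(I_2-I_3)$, that is,
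\begin{equation}\label{E:resolution}
\sqrt L\,f=\frac{16}\pi\int_0^\infty\T_t\J_t\big(\tfrac1t\T_tf\big)\,\frac{dt}t.
\end{equation}
Since $L^*$ is accretive, $\Re\langle\T_t^*u,\J_t^*u\rangle\ge0$, and so $\Re\langle\T_t^*u,u\rangle\ge\|\T_t^*u\|_2^2$ for all $u\in L^2(\R^n)$. With $u=\J_t^*g$ and $g\in L^2(\R^n)$, we obtain
\[
-t\partial_t\|\J_t^*g\|_2^2=4\Re\langle\T_t^*\J_t^*g,\J_t^*g\rangle\ge4\|\T_t^*\J_t^*g\|_2^2.
\]
Therefore $\int_0^\infty\|\T_t^*\J_t^*g\|_2^2\frac{dt}t\le\frac14\|g\|_2^2$. Pairing \eqref{E:resolution} with $g$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{E:reduction}
\|\sqrt L\,f\|_2\le\frac8\pi\Big(\int_0^\infty\|\tfrac1t\T_tf\|_2^2\,\frac{dt}t\Big)^{1/2},\qquad f\in\mathcal D(L).
\end{equation}

It is thus enough to prove
\begin{equation}\label{E:square}
\int_0^\infty\|\tfrac1t\T_tf\|_2^2\,\frac{dt}t\le N\|\nabla f\|_2^2,\qquad f\in H^1(\R^n).
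\end{equation}
Indeed, \eqref{E:reduction} and \eqref{E:square} give \eqref{E:Kato} on $\mathcal D(L)$. By density and closedness, $H^1(\R^n)\subset\mathcal D(\sqrt L)$ and \eqref{E:Kato} holds on $H^1(\R^n)$. The same applies to $L^*$, so for $f\in\mathcal D(L)$
\[
\lambda\|\nabla f\|_2^2\le\Re\langle Lf,f\rangle=\Re\langle\sqrt L\,f,\sqrt{L^*}f\rangle\le N\|\sqrt L\,f\|_2\|\nabla f\|_2.
\]
As $\mathcal D(L)$ is a core for $\sqrt L$, this yields $\mathcal D(\sqrt L)\subset H^1(\R^n)$ and the lower bound in Theorem \ref{T:main}.

We begin the proof of \eqref{E:square} with a form of Caccioppoli's inequality. After this lemma, the coefficients enter only through \eqref{E:form} and the locality of $\mathcal B$.

\begin{lemma}\label{L:Cacc}
For every cube $Q$ there is $\phi\in C_0^\infty(Q)$, with $0\le\phi\le1$ and $\phi=1$ on $\frac12Q$, such that
\[
\Re\mathcal B(v,\phi^2v)\ge-N\delta(Q)^{-2}\|v\|_{L^2(Q)}^2,\qquad v\in H^1(\R^n).
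\]
\end{lemma}

\begin{proof}
Write $r=\delta(Q)$, and let $\phi$ be the square of a standard cut-off function, so that $|\nabla\phi|^2\le Nr^{-2}\phi$. By density we may assume $v\in C_0^\infty(\R^n)$. With $z=\phi v$ and $\mathbf M=\mathbf A+\mathbf D-m_Q(\mathbf D)$,
\[
\mathcal B(v,\phi^2v)=\int_Q\mathbf M(\nabla z-v\nabla\phi)\cdot\overline{(\nabla z+v\nabla\phi)}\,dx.
\]
We have $\Re(\mathbf M\xi\cdot\overline\xi)\ge\lambda|\xi|^2$, and in particular $|\mathbf M|\ge\lambda$. Hence the real part of the integrand is at least
\[
\tfrac\lambda2|\nabla z|^2-\tfrac3\lambda|\mathbf M|^2|v\nabla\phi|^2\ge\tfrac\lambda2|\nabla z|^2-Nr^{-2}|\mathbf M|^2|z||v|.
\]
Let $p=2+\frac2n$ and $\frac1p+\frac1q=\frac12$. Then $\|\mathbf M\|_{L^{2q}(Q)}^2\le N|Q|^{1/q}$ by \eqref{E:JN}, and $\|z\|_{L^p(Q)}\le Nr|Q|^{-1/q}\|\nabla z\|_2$ by Sobolev's inequality. H\"older's inequality now gives
\[
\Re\mathcal B(v,\phi^2v)\ge\tfrac\lambda2\|\nabla z\|_2^2-Nr^{-1}\|\nabla z\|_2\|v\|_{L^2(Q)}\ge-Nr^{-2}\|v\|^2_{L^2(Q)}.\qedhere
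\]
\end{proof}

For a cube $Q$ and $f\in L^2(Q)$, define
\begin{gather*}
\mathcal N(Q)=\{h\in H^1(\R^n):\ \mathcal B(h,\varphi)=0\text{ for all }\varphi\in H_0^1(Q)\},\\
\beta_Q(f)=\delta(Q)^{-1}\inf_{h\in\mathcal N(Q)}\|f-h\|_{L^2(Q)}.
\end{gather*}
Note that $\mathcal N(Q)\subset\mathcal N(R)$ when $R\subset Q$. Also, $\mathcal N(Q)$ contains every function in $C_0^\infty(\R^n)$ that is constant on $Q$. So $\beta_Q$ is a seminorm which vanishes on constants.

\begin{lemma}\label{L:local}
Let $f\in L^2(\R^n)$, $0<\e\le1$, $Q$ be a cube and $t=\e\delta(Q)$. Then, with $N$ independent of $\e$,
\[
\|\tfrac1t\T_tf\|^2_{L^2(\frac12Q)}\le N\e^{-2}\beta_Q(f)^2+N\e^2\|\tfrac1t\T_tf\|^2_{L^2(Q)}.
\]
\end{lemma}

\begin{proof}
Take $h\in\mathcal N(Q)$, and put $w=\T_tf$ and $v=\J_tf-h$, so that $w+v=f-h$. Let $\phi$ be as in Lemma \ref{L:Cacc}. Since $w=t^2L\J_tf$ and $\mathcal B(h,\phi^2v)=0$, we have $\langle\phi w,\phi v\rangle=t^2\mathcal B(v,\phi^2v)$. Therefore
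\[
\|\phi w\|_2^2\le\|\phi(w+v)\|_2^2-2\Re\langle\phi w,\phi v\rangle\le\|f-h\|^2_{L^2(Q)}+N\e^2\|v\|^2_{L^2(Q)}.
\]
Use $|v|^2\le2|f-h|^2+2|w|^2$, divide by $t^2$ and take the infimum over $h$.
\end{proof}

Lemma \ref{L:local} reduces \eqref{E:square} to the following estimate, which is proved in Lemma \ref{L:beta}:
\begin{equation}\label{E:beta}
\sum_{R\in\F(Q)}\beta_R(f)^2\le N\|\nabla f\|^2_{L^2(Q)}.
\end{equation}
To see this, fix a cube $Q$, and let $t_j=2^{-j}\e\delta(Q)$ and $g_j=t_j^{-1}\T_{t_j}f$. Summing Lemma \ref{L:local} over the cubes in $\F_0(Q),\dots,\F_l(Q)$ and using \eqref{E:beta}, we get
\[
\sum_{j=0}^l\sum_{R\in\F_j(Q)}\|g_j\|^2_{L^2(\frac12R)}\le N\e^{-2}\|\nabla f\|^2_{L^2(Q)}+N\e^2\sum_{j=0}^l\|g_j\|^2_{L^2(Q)}.
\]
Replace $Q$ by $Q+y$, integrate over $y\in\R^n$ and divide by $|Q|$. Because $\int\|g\|^2_{L^2(E+y)}\,dy=|E|\,\|g\|_2^2$, the result is
\[
2^{-n}\sum_{j=0}^l\|g_j\|_2^2\le N\e^{-2}\|\nabla f\|_2^2+N\e^2\sum_{j=0}^l\|g_j\|_2^2.
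\]
Choose $\e=\e(\lambda,n)$ so that $N\e^2\le2^{-n-1}$, absorb the last term and let $l\to\infty$. Since $\delta(Q)$ is arbitrary,
\[
\sum_{t\in\{\tau,\,\tau/2,\,\tau/4,\dots\}}\|\tfrac1t\T_tf\|_2^2\le N\|\nabla f\|_2^2\qquad\text{for every }\tau>0.
\]
Integrating over $T<\tau<2T$ against $d\tau/\tau$ and letting $T\to\infty$ gives \eqref{E:square}.

We turn to \eqref{E:beta}, and first prove its analogue for affine functions in place of solutions. For $f\in H^1(R)$ put
\[
\alpha_R(f)=\delta(R)^{-1}\inf_{c\in\C}\|f-c-m_R(\nabla f)\cdot x\|_{L^2(R)}.
\]

\begin{lemma}\label{L:affine}
For every cube $Q$ and every $f\in H^1(Q)$,
\[
\sum_{R\in\F(Q)}\alpha_R(f)^2\le N\|\nabla f\|^2_{L^2(Q)}.
\]
\end{lemma}

\begin{proof}
Let $S_j$ replace a function by its mean on each cube of $\F_j(Q)$, and put $\mathbf d_j=(S_{j+1}-S_j)\nabla f$. By orthogonality, $\sum_j\|\mathbf d_j\|^2_{L^2(Q)}\le\|\nabla f\|^2_{L^2(Q)}$.

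Fix $R\in\F_k(Q)$ and let $g=f-c-m_R(\nabla f)\cdot x$, with $c$ chosen so that $m_R(g)=0$. Then $\nabla g=\sum_{j\ge k}\mathbf d_j$ in $L^2(R)$. Let $\psi$ solve $-\Delta\psi=g$ in $R$ with zero Neumann data. Expansion in a cosine series shows that $\|\nabla^2\psi\|_{L^2(R)}=\|g\|_{L^2(R)}$. Since $\mathbf d_j$ has mean zero on each cube of $\F_j(Q)$, Poincar\'e's inequality on those cubes gives
\begin{align*}
\|g\|^2_{L^2(R)}=\int_R\nabla g\cdot\nabla\overline\psi\,dx
&=\sum_{j\ge k}\int_R\mathbf d_j\cdot\overline{(\nabla\psi-S_j\nabla\psi)}\,dx\\
&\le N\delta(R)\|g\|_{L^2(R)}\sum_{j\ge k}2^{k-j}\|\mathbf d_j\|_{L^2(R)}.
\end{align*}
By the Cauchy--Schwarz inequality, $\alpha_R(f)^2\le N\sum_{j\ge k}2^{k-j}\|\mathbf d_j\|^2_{L^2(R)}$. Now sum over $R\in\F_k(Q)$ and then over $k\ge0$.
\end{proof}

The next lemma is the $T(b)$ argument. It does not involve $L$.

\begin{lemma}\label{L:Tb}
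Let $Q_0$ be a cube, and let $\Gamma_R$, $R\in\F(Q_0)$, be non-negative Hermitian $n\times n$ matrices. For $Q\in\F(Q_0)$ and $\mathbf b\in L^2(Q;\C^n)$ put
\[
\mathcal E_Q(\mathbf b)=\int_Q|\mathbf b|^2\,dx+\sum_{R\in\F(Q)}|R|\,\Gamma_R[m_R(\mathbf b)].
\]
Suppose there is $K\ge1$ such that, for each $Q\in\F(Q_0)$ and $\xi\in\C^n$, some $\mathbf b$ satisfies
\begin{equation}\label{E:test}
m_Q(\mathbf b)=\xi\qquad\text{and}\qquad\mathcal E_Q(\mathbf b)\le K|Q||\xi|^2.
\end{equation}
Then, for all $\mathbf f\in L^2(Q_0;\C^n)$,
\[
\sum_{R\in\F(Q_0)}|R|\,\Gamma_R[m_R(\mathbf f)]\le4nK^2\|\mathbf f\|^2_{L^2(Q_0)}.
\]
\end{lemma}

\begin{proof}
Replacing some of the $\Gamma_R$ by zero preserves the hypothesis. By monotone convergence, we may therefore assume that, for some $l$, $\Gamma_R=0$ whenever $\delta(R)\le2^{-l}\delta(Q_0)$. Below, $Q'$ runs over the $2^n$ cubes in $\F_1(Q)$, and $\av$ is the arithmetic mean over $Q'$.

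Define positive definite matrices $P_Q$ by $P_Q=I$ for $Q\in\F_l(Q_0)$ and, for the larger cubes, by the recursion
\begin{equation}\label{E:recursion}
P_Q=\Gamma_Q+H_Q,\qquad H_Q=\big(\av P_{Q'}^{-1}\big)^{-1}.
\end{equation}
We claim that
\begin{equation}\label{E:min}
|Q|\,P_Q[\xi]=\min\{\mathcal E_Q(\mathbf b):\ m_Q(\mathbf b)=\xi\}.
\end{equation}
For $Q\in\F_l(Q_0)$ this is the Cauchy--Schwarz inequality. Suppose that it holds for the cubes $Q'$. Since
\[
\mathcal E_Q(\mathbf b)=|Q|\,\Gamma_Q[m_Q(\mathbf b)]+\sum_{Q'}\mathcal E_{Q'}(\mathbf b),
\]
we must check that $H_Q[\xi]$ is the minimum of $\av P_{Q'}[\xi_{Q'}]$ over vectors $\xi_{Q'}$ with $\av\xi_{Q'}=\xi$. For such vectors, expanding the square gives
\[
\av P_{Q'}[\xi_{Q'}]=H_Q[\xi]+\av P_{Q'}\big[\xi_{Q'}-P_{Q'}^{-1}H_Q\xi\big],
\]
and the choice $\xi_{Q'}=P_{Q'}^{-1}H_Q\xi$ is admissible. This proves \eqref{E:min}.

By \eqref{E:min} and \eqref{E:test}, $I\le P_Q\le KI$. Hence the numbers
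\[
\sigma_Q=2n-\tr P_Q^{-1}
\]
lie in $[n,2n]$. Let $Q$ be one of the larger cubes. For $0\le s\le1$ the eigenvalues of $H_Q+s\Gamma_Q$ lie in $(0,K]$, so \eqref{E:recursion} gives
\begin{equation}\label{E:gain}
\begin{split}
\sigma_Q-\av\sigma_{Q'}&=\tr H_Q^{-1}-\tr(H_Q+\Gamma_Q)^{-1}\\
&=\int_0^1\tr\big(\Gamma_Q(H_Q+s\Gamma_Q)^{-2}\big)\,ds\ge K^{-2}\tr\Gamma_Q.
\end{split}
\end{equation}
Put $V(Q)=|Q|\,|m_Q(\mathbf f)|^2/\sigma_Q$. By the Cauchy--Schwarz inequality,
\[
|m_Q(\mathbf f)|^2\le(\av\sigma_{Q'})\,\av\big(|m_{Q'}(\mathbf f)|^2/\sigma_{Q'}\big).
\]
Together with \eqref{E:gain} and $\Gamma_Q[\xi]\le|\xi|^2\tr\Gamma_Q$, this yields
\[
\sum_{Q'}V(Q')-V(Q)\ge|Q|\,|m_Q(\mathbf f)|^2\Big(\frac1{\av\sigma_{Q'}}-\frac1{\sigma_Q}\Big)\ge\frac{|Q|\,\Gamma_Q[m_Q(\mathbf f)]}{4n^2K^2}.
\]
Sum over $Q\in\F_j(Q_0)$ and $0\le j<l$. The left-hand side telescopes, and its sum is at most $\sum_{Q\in\F_l(Q_0)}V(Q)\le\frac1n\|\mathbf f\|^2_{L^2(Q_0)}$.
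\end{proof}

\begin{lemma}\label{L:beta}
Inequality \eqref{E:beta} holds for every cube $Q$ and every $f\in H^1(Q)$.
\end{lemma}

\begin{proof}
For a cube $R$, the number $\delta(R)\beta_R(f)$ is the norm of the projection of $f$ onto the orthogonal complement in $L^2(R)$ of $\{h|_R:h\in\mathcal N(R)\}$. So there is a non-negative Hermitian matrix $\Gamma_R$ such that
\[
|R|\,\Gamma_R[\xi]=\beta_R(\xi\cdot x)^2,\qquad\xi\in\C^n.
\]
The seminorm $\beta_R$ vanishes on constants and is at most $\delta(R)^{-1}\|\cdot\|_{L^2(R)}$. By the triangle inequality,
\begin{equation}\label{E:compare}
\Big|\beta_R(u)-\big(|R|\,\Gamma_R[m_R(\nabla u)]\big)^{1/2}\Big|\le\alpha_R(u),\qquad u\in H^1(R).
\end{equation}

We verify \eqref{E:test} for an arbitrary cube $Q$ and $\xi\in\C^n$. Choose $\psi\in C_0^\infty(2Q)$ equal to $\xi\cdot(x-x_Q)$ on $Q$, with $\|\nabla\psi\|_2^2\le N|Q||\xi|^2$. By \eqref{E:form} and the Lax--Milgram lemma, there is $z\in H_0^1(Q)$ with $h=\psi+z\in\mathcal N(Q)$ and $\|\nabla z\|_2\le N\|\nabla\psi\|_2$. Since $\int_Q\nabla z\,dx=0$, we have $m_Q(\nabla h)=\xi$. Moreover, $\beta_R(h)=0$ for every $R\in\F(Q)$, so \eqref{E:compare} and Lemma \ref{L:affine} give
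\[
\mathcal E_Q(\nabla h)\le\|\nabla h\|^2_{L^2(Q)}+\sum_{R\in\F(Q)}\alpha_R(h)^2\le N\|\nabla h\|^2_{L^2(Q)}\le N|Q||\xi|^2.
\]
Thus $\mathbf b=\nabla h$ satisfies \eqref{E:test} with $K=K(\lambda,n)$.

Finally, let $f\in H^1(Q)$. By \eqref{E:compare}, Lemma \ref{L:affine} and Lemma \ref{L:Tb} with $\mathbf f=\nabla f$,
\[
\sum_{R\in\F(Q)}\beta_R(f)^2\le2\sum_{R\in\F(Q)}\big(\alpha_R(f)^2+|R|\,\Gamma_R[m_R(\nabla f)]\big)\le N\|\nabla f\|^2_{L^2(Q)}.\qedhere
\]
\end{proof}

This establishes \eqref{E:square} and completes the proof of Theorem \ref{T:main}.

\end{document}
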